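# Topological modular forms with level structure via a Rees algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hill and Lawson that the Goerss–Hopkins–Miller sheaf extends to the log-étale site of the compactified moduli stack of elliptic curves, compatibly with evaluation at the cusps. Filter functions by their rational order of vanishing at the cusp. Every log-étale map then becomes étale on Rees algebras. So only the Rees algebra of the base has to be realized, and ordinary étale rigidity supplies the rest.

## 1. Introduction

Let $X=\overline{\mathcal M}_{ell}$, with the log structure of its cusp divisor $D$. Let $I$ be the ideal of $D$ and $\omega$ the sheaf of invariant differentials. Log structures are fine and saturated. For $U\to X$, write $U^c$ for the reduced preimage of $D$ and $U^\circ$ for its complement.

Let $\mathcal O^{top}$ be the Goerss–Hopkins–Miller sheaf on the étale site of $X$, with global sections $\mathrm{Tmf}$. An *elliptic spectrum* for a generalized elliptic curve over $R$ is a weakly even-periodic ring spectrum with $\pi_0=R$, together with an isomorphism between its formal group and that of the curve.

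The stack $D\cong BC_2$ classifies forms of $\mathbb G_m$. It carries the sheaf $\mathcal O^{mult}$ of forms of $K$-theory [LN, Appendix A]. For $Z$ affine and étale over $D$, with associated double cover $Z'$,
$$\mathcal O^{mult}(Z)=(KU_{Z'})^{hC_2}.$$
Here $KU_{Z'}$ is the étale $KU$-algebra with $\pi_0=\Gamma(Z',\mathcal O_{Z'})$, and $C_2$ acts both on $Z'$ and by complex conjugation.

**Theorem** (Hill–Lawson [HL, §5 and Theorems 6.1, 6.2]). *There is a presheaf $\mathcal O$ of $E_\infty$ $\mathrm{Tmf}$-algebras on the small log-étale site of $X$ with the following properties.*

1. *For affine $U$, the ring $\mathcal O(U)$ is an elliptic spectrum for the curve classified by $U\to X$, naturally in $U$.*

2. *$\mathcal O$ satisfies descent for hypercovers and restricts to $\mathcal O^{top}$ on the étale site. It extends to Deligne–Mumford log stacks $Y$ log-étale over $X$, with spectral sequences $H^s(Y,\omega^k)\Rightarrow\pi_{2k-s}\mathcal O(Y)$.*

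3. *There is a natural map of $E_\infty$ $\mathrm{Tmf}$-algebras $\mathcal O(Y)\to\mathcal O^{mult}(Y^c)$. For affine $Y$ it realizes restriction to the cusps, on homotopy groups and on formal groups.*

4. *For $\Gamma\le GL_2(\mathbb Z/N)$, put $\mathrm{Tmf}(\Gamma)=\mathcal O(\overline{\mathcal M}(\Gamma))$. This is a $\mathrm{Tmf}[1/N]$-algebra, equal to $\mathrm{Tmf}$ when $N=1$. It is contravariantly functorial in $(N,\Gamma)$ for inclusions, conjugations and changes of level. For $K\lhd\Gamma$ we have $\mathrm{Tmf}(\Gamma)\simeq \mathrm{Tmf}(K)^{h\Gamma/K}$. If $\Gamma'\le GL_2(\mathbb Z/NN')$ is the preimage of $\Gamma$, then $\mathrm{Tmf}(\Gamma')\simeq\mathrm{Tmf}(\Gamma)[1/N']$.*

### Previous work

The only proof of the full theorem that I know is that of [HL]. It has four stages:

- construct $\mathrm{tmf}\to KO[[q]]$, by Goerss–Hopkins obstruction theory at odd primes and by an $E_\infty$ cell structure at $2$;
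- build a sheaf near the cusp by coherently adjoining roots of unity and roots of $q$;
- glue it to the smooth locus, $p$-adically by obstruction theory and separately over $\mathbb Q$;
- assemble these sheaves by an arithmetic square.

Individual levels had been treated earlier [St]. Davies and Linskens [DaL] have since replaced the first stage by a construction of a spectral Tate curve. Lundemo [Lu] has proved a rigidity theorem for log-étale maps of log ring spectra.

### What is new

The theorem is Hill and Lawson's; what is new is the proof. The sheaf is given over $\mathbb Z$ by one formula, (3) below, which treats all ramification indices at once. Evaluation at the cusps comes from the functoriality of the same formula.

Beyond the cited inputs, the proof uses no Goerss–Hopkins obstruction theory, spectral elliptic curves or logarithmic deformation theory. It needs no $p$-adic or rational versions of the sheaf and no coherent choices of roots of unity. Individual primes appear only in §3, which concerns a single ring with an involution. The map $\mathrm{Tmf}\to KO[[q]]$ is not assumed, and comes out as a by-product. No result of [HL] is used.

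Several ideas are borrowed.

- Using an $E_\infty$ map out of $\mathbb S[\mathbb N]$ at the cusp, and gluing along the punctured formal neighbourhood, come from [HL]; see also [Law].
- Proposition 5 is a graded-ring form of the theorem of Talpo and Vistoli that Kummer étale maps become étale on infinite root stacks [TV, §6].
- The $K(1)$-local case of Lemma 1 is well known, as is its use in computing strict units [CL, §3], [DeL, §3], [LL, §4].

We prove Lemma 1 and Proposition 5 in full.

## 2. Cited results

We work with $\infty$-categories, and write $R_p$ for $p$-completion. Let $\mathcal E$ be the category of affine schemes étale over $X$, and $\mathcal K\supset\mathcal E$ the category of affine log schemes log-étale over $X$. The diagonal of $X$ is affine, so fibre products of affine schemes over $X$ are affine.

**(A) The sheaf $\mathcal O^{top}$.** It is a hypercomplete sheaf of $E_\infty$-rings whose values on $\mathcal E$ are naturally elliptic spectra. In particular $\pi_{2k}\mathcal O^{top}(V)=\Gamma(V,\omega^k)$ [Be, Theorem 1.1]. We use two features of its $K(1)$-local construction, on which [HL] also relies.

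- **(A1)** The ring $\pi_0L_{K(1)}\mathcal O^{top}(V)$ is the ring of functions on the $p$-complete ordinary locus of $V$. On it, $\psi^p$ is the Frobenius lift given by dividing by the canonical subgroup [Be, §§5–7].
- **(A2)** At $p=2$, the function $1/j$ on the ordinary locus lifts to $\pi_0L_{K(1)}\mathrm{Tmf}$. Indeed, this ring is $\mathbb Z[1/j]^\wedge_2$ [Ho], [La], [Be, §7].

**(B) Étale rigidity.** A map $R\to R'$ of $E_\infty$-rings is *étale* if it is étale on $\pi_0$ and $\pi_*R'=\pi_*R\otimes_{\pi_0R}\pi_0R'$. The functor $\pi_0$ is an equivalence from étale $R$-algebras to étale $\pi_0R$-algebras [HA, 7.5.0.6].

This functor commutes with base change. Hence the $\infty$-category of étale arrows $R\to R'$ is equivalent to that of pairs consisting of $R$ and an étale $\pi_0R$-algebra. In particular, rigidity applies to diagrams.

**(C) The operation $\theta$** [Mc], [Ho]. On $\pi_0$ of $K(1)$-local $E_\infty$-rings there is a natural operation $\theta=\theta_p$ such that $\psi^p(x)=x^p+p\theta(x)$ is a ring homomorphism. It is defined by a class in $\pi_0L_{K(1)}\Sigma^\infty_+B\Sigma_p$ that is killed by $B\Sigma_p\to *$. The free $K(1)$-local $E_\infty$-ring on a class $x$ of degree $0$ has completed $K$-homology $KU_*[x,\theta x,\theta^2x,\dots]^\wedge_p$.

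**(D) Snaith's theorem** [Sn], [Ell, §6.5]. The inclusion of lines into complex vector spaces induces an equivalence of $E_\infty$-rings $\mathbb S[\mathbb{CP}^\infty][\beta^{-1}]\simeq KU$.

**(E) The cusp** [De, §§5, 8], [DR, VII]. Put $s=1/j$ and $V_0=\operatorname{Spec}\mathbb Z[s,(1-1728s)^{-1}]$. The standard curve with invariant $j$ defines an étale map $V_0\to X$. It is a $C_2$-torsor over an open neighbourhood of $D$, where $C_2$ acts trivially on $V_0$ and by $-1$ on the curve.

Over $\mathbb Z[[s]]=\mathbb Z[[q]]$, where $s=q-744q^2+\cdots$, this curve is isomorphic to the Tate curve. The Tate curve has formal group $\widehat{\mathbb G}_m$, and its quotient by the canonical subgroup $\mu_p$ is $\mathrm{Tate}(q^p)$.

**(F) Classical log geometry.**

- **(F1)** Suppose $U$ is log-étale over $\operatorname{Spec}R$, which has a chart $\mathbb N\to R$. Étale locally there is a fine saturated chart $\mathbb N\to Q$ with two properties. The map $\mathbb Z\to Q^{gp}$ is injective with finite cokernel of order invertible on $U$, and $U$ is étale over $R\otimes_{\mathbb Z[\mathbb N]}\mathbb Z[Q]$ [Ka, 3.5], [Il, §1].
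- **(F2)** The classical structure presheaf is a sheaf for the Kummer étale topology. For a sheaf of modules over it, Kummer étale cohomology equals étale cohomology, because the log inertia groups have pro-order prime to the residue characteristic [Il, §§2–4], [Ni, §§2–3].
- **(F3)** Let a regular scheme carry the log structure of a regular divisor. Its finite Kummer étale covers are equivalent to the tamely ramified finite étale covers of the complement, by restriction and normalization [Il, 7.6].

**(G)** Global sections of quasi-coherent $\mathcal O^{top}$-modules on $X$ commute with colimits [MM, Theorem 7.2]. As in [HL], this is needed only for the last assertion of part 4.

## 3. The Tate parameter is strict

For an $E_\infty$-ring $R$, let $\mathbb A(R)=\operatorname{Map}_{E_\infty}(\mathbb S[\mathbb N],R)$ be its space of *strict elements*.

**Lemma 1.** *If $R$ is $KU$-local, then $\mathbb A(R)$ is the fibre over $0$ of*
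$$(\theta_p)_p\colon\ \Omega^\infty R\longrightarrow\prod_p\Omega^\infty R_p .$$

*Proof.* First work $K(1)$-locally, and write $\mathbb S\{x\}$ for the free $E_\infty$-ring. The total $p$-th power of the generator of $\mathbb S[\mathbb N]$ factors through $B\Sigma_p\to *$, so $\theta$ kills this generator. We obtain a map
$$\mathbb S\{x\}\otimes_{\mathbb S\{y\}}\mathbb S\longrightarrow\mathbb S[\mathbb N],$$
where $y$ maps to $\theta x$ and to $0$. By the $K$-homology calculation in (C), $\mathbb S\{x\}$ is the free $\mathbb S\{y\}$-module on $1,x,x^2,\dots$. So the map is an equivalence. This proves the lemma for each $R_p$.

The map $\mathbb A(-)\to\Omega^\infty(-)$ is an equivalence on rational rings, and both functors preserve limits. The arithmetic square for $R$ therefore gives
$$\mathbb A(R)\simeq\Omega^\infty R\times_{\prod_p\Omega^\infty R_p}\prod_p\mathbb A(R_p).\qquad\square$$

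Completion of an $E_\infty$-ring at a finitely generated ideal of $\pi_0$ is functorial in the ring and the ideal [SAG, §7.3]. So we may put
$$A=\mathcal O^{top}(V_0)^\wedge_s,\qquad B=A^{hC_2}.$$
By (E), $\pi_0A=\mathbb Z[[q]]$ and the formal group of $A$ is $\widehat{\mathbb G}_m$. Let $\xi\in A^0(\mathbb{CP}^\infty)$ be its multiplicative coordinate, and write $\xi|_{S^2}=1+b$. Then $\pi_*A=\mathbb Z[[q]][b^{\pm1}]$. The group $C_2$ acts trivially on $\pi_0A$ and sends $b$ to $-b$.

By the Conner–Floyd theorem, the underlying spectrum of $A$ is $KU$ smashed with a Moore spectrum. Hence $A$ and $B$ are $KU$-local.

**Lemma 2.** *There is a $C_2$-equivariant $E_\infty$ map $KU\to A$ with $\beta\mapsto b$. It respects the identifications of the formal groups with $\widehat{\mathbb G}_m$.*

*Proof.* We first show that $\psi^p\xi=\xi^p$ in $A_p^0(\mathbb{CP}^\infty)$. By naturality of $\psi^p$, the ratio $g=\psi^p\xi/\xi^p$ is a homomorphism $\widehat{\mathbb G}_m\to\widehat{\mathbb G}_m$, and $g\equiv1 \pmod p$. Suppose $g=1+p^nh(\xi-1)$ with $n\geq1$ and $h$ a power series. Then $g(\xi^p)=g(\xi)^p\equiv 1\pmod{p^{n+1}}$, which forces $h\equiv0 \pmod p$. By induction $g=1$.

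Restricting to $S^2$ gives $\psi^pb=pb$. Taking external products gives $\psi^p(fb^k)=p^k\psi^p(f)b^k$ in $\widetilde A_p^0(S^{2k})$, for $f\in\pi_0A$. Products vanish in this reduced cohomology group. So, at the base point $1$, the map of Lemma 1 induces on $\pi_{2k}$ the homomorphism
$$d_k\colon\mathbb Z[[q]]\to\prod_p\mathbb Z_p[[q]],\qquad f\mapsto\big(p^{k-1}\psi^p(f)-f\big)_p\qquad(k\ge1).$$
Since $A$ is even, $\pi_{2k}(\mathbb A(A),1)=\ker d_k$ and $\pi_{2k-1}(\mathbb A(A),1)=\operatorname{coker}d_k$.

We have $d_1(1)=0$. For $k\ge2$, the map $d_k$ is a map of torsion-free groups that is an isomorphism modulo every prime. Its kernel and cokernel are therefore $\mathbb Q$-vector spaces.

Now
$$\operatorname{Map}_{E_\infty}(\mathbb S[\mathbb{CP}^\infty],A)\simeq\operatorname{Map}(\Sigma^2\mathbb Z,gl_1A)\simeq\Omega^2(\mathbb A(A),1).$$
By the calculation above, the maps with $\beta\mapsto b$ form exactly one component $\Xi$ of this space, and the homotopy groups of $\Xi$ are $\mathbb Q$-vector spaces.

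Since $b$ is a unit, (D) identifies $\Xi$ with a component of $\operatorname{Map}_{E_\infty}(KU,A)$. This component is $C_2$-stable, because both $\beta$ and $b$ change sign. The groups $H^{i+1}(C_2;\pi_i\Xi)$ vanish for $i\geq 1$, so $\Xi^{hC_2}$ is nonempty. A point of it is the required map.

The last assertion holds because a homomorphism of formal groups over a torsion-free ring is determined by its derivative. $\square$

**Proposition 3.** *There is an $E_\infty$ map $\mathbb S[\mathbb N]\to B$ whose generator maps to $q\in\pi_0A$.*

*Proof.* First we lift $s$ to $\pi_0B$. Take homotopy fixed points in $A\simeq A[\frac12]\times_{A_2[1/2]}A_2$. This does not change $\pi_0$ of the two terms in which $2$ is inverted, and $s$ lifts to $\pi_0(A_2^{hC_2})$ by (A2). By Mayer–Vietoris, $s$ lifts to some $\sigma\in\pi_0B$.

Using Lemma 2, the elements $1,\sigma,\dots,\sigma^{n-1}$ define an equivariant map $KU^{\oplus n}\to A/\sigma^n$. It is an isomorphism on homotopy groups. Taking fixed points gives $KO^{\oplus n}\simeq B/\sigma^n$. Moreover $B$ and $B_p$ are $\sigma$-complete, since $A$ and $A_p$ are. Passing to the limit over $n$, we get
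$$\pi_0B\cong\pi_0A=\mathbb Z[[q]],\qquad\pi_0B_p\cong\pi_0A_p=\mathbb Z_p[[q]].$$

By (A1) and (E), $\psi^p(s(q))=s(q^p)$. Thus $\psi^p$ preserves the ideal $(s)=(q)$ and is $q$-adically continuous. As $q$ is an integral power series in $s$, it follows that $\psi^p(q)=q^p$. The ring $\pi_0B_p$ is torsion-free, so $\theta_p(q)=0$ for every $p$. Now apply Lemma 1 to $B$. $\square$

Fix the maps of Lemma 2 and Proposition 3. Let $\mathbb S[\mathbb N]\to\mathbb S$ be the map induced by the map of pointed monoids $q\mapsto0$. The composite
$$KU\longrightarrow A\longrightarrow A\otimes_{\mathbb S[\mathbb N]}\mathbb S\tag{1}$$
is an isomorphism on homotopy groups, hence an equivariant equivalence of $E_\infty$-rings.

*Remark.* Taking $\sigma=q$ in the proof shows that $KO\otimes\mathbb S[\mathbb N]\to B$ is a $q$-completion. So $B\simeq KO[[q]]$ as an $E_\infty$-ring, and $\mathrm{Tmf}\to B$ is a topological $q$-expansion map.

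## 4. Log-étale maps are étale on Rees algebras

**Lemma 4.** *Let $U$ be log-étale over $V\in\mathcal E$. Étale locally on $U$ and on $V=\operatorname{Spec}R$, the scheme $U$ is étale over*
$$R[y]/(y^m-x),$$
*where $x$ generates $IR$ and $m$ is invertible in $R$. Its log structure is generated by $y$.*

*Proof.* Take the chart given by a generator $x$ of $IR$, and apply (F1). Write $Q^{gp}=\mathbb Z\times H$ with $H$ finite, in such a way that $1\in\mathbb N$ maps to $(m,h)$ with $m>0$. The cokernel has order $m|H|$, which we may invert in $R$.

Since $Q$ is saturated, it is $\mathbb N\times H$ or $\mathbb Z\times H$. So $R\otimes_{\mathbb Z[\mathbb N]}\mathbb Z[Q]$ is $R[H][y]/(hy^m-x)$ or its localization at $y$. Replace $R$ by its étale extension $R[H]$, and $x$ by $h^{-1}x$. $\square$

In particular the log-étale site of $X$ is its Kummer étale site, and its objects $U$ are flat over $X$. The subscheme $y=0$ is étale over $D$, hence reduced, so it equals $U^c$.

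For $U\in\mathcal K$ and $a\in\mathbb Q$, define
$$F^a(U)=\{f\in\Gamma(U^\circ,\mathcal O_U): f^n\in I^{na}\mathcal O_U\text{ whenever }n>0\text{ and }na\in\mathbb Z\}.$$
These are the functions vanishing to order at least $a$ along the cusps, where $q$ has order $1$. The definition is functorial in $U$ and étale local.

In the coordinates of Lemma 4,
$$F^a=y^{\lceil ma\rceil}\mathcal O_U.$$
The inclusion $\supset$ is clear. Conversely, suppose $y^kg\in F^a$ with $g$ regular and $k<ma$. Then $g^n\in(y)$ for some $n$, so $g\in(y)$, and we can increase $k$.

It follows that $F^a$ is a fractional ideal compatible with étale pullback. Also $F^0=\mathcal O_U$, and $F^{>0}=\bigcup_{a>0}F^a$ is the ideal of $U^c$. Define the $\mathbb Q$-graded ring
$$\operatorname{Rees}(U)=\bigoplus_{a\in\mathbb Q}F^a(U)\,t^a\ \subset\ \Gamma(U^\circ,\mathcal O_U)[t^{\mathbb Q}].$$
We call $a$ the *weight*. For $V=\operatorname{Spec}R\in\mathcal E$, we have $\operatorname{Rees}(V)=\bigoplus_a I^{\lceil a\rceil}R\,t^a$.

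**Proposition 5.** *If $U\in\mathcal K$ is log-étale over $V\in\mathcal E$, then $\operatorname{Rees}(V)\to\operatorname{Rees}(U)$ is étale.*

*Proof.* Rees algebras commute with étale base change, and being étale is an étale-local condition. So we may assume that $V=\operatorname{Spec}R$ and $U=\operatorname{Spec}R[y]/(y^m-x)$, as in Lemma 4.

The element $u=xt$ is a unit of $\operatorname{Rees}(V)$. The element $v=yt^{1/m}$ of $\operatorname{Rees}(U)$ satisfies $v^m=u$. We claim that
$$\operatorname{Rees}(V)[v]/(v^m-u)\longrightarrow\operatorname{Rees}(U)$$
is an isomorphism.

In weight $a$, the source has an $R$-basis mapping to the elements $y^{\,i+m\lceil a-i/m\rceil}t^a$ for $0\le i<m$. The exponent of $y$ here is the least integer $\geq ma$ that is congruent to $i$ modulo $m$. So these exponents are the $m$ consecutive integers starting at $\lceil ma\rceil$, and the elements form an $R$-basis of $F^a(U)t^a$. This proves the claim.

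Since $m$ and $u$ are units, the extension is étale. $\square$

## 5. Realizing Rees algebras

A *graded $E_\infty$-ring* $E$ is a commutative algebra in $\mathbb Q$-graded spectra. Write $E_0$ for its part of weight zero. The next lemma extracts weight-zero parts of étale extensions, using only the ungraded statement (B).

**Lemma 6.** *Let $E$ be a graded $E_\infty$-ring, and let $\Lambda$ be a graded $\pi_0E$-algebra that is étale as an ungraded algebra. There is an $E_\infty$ $E_0$-algebra $\Phi(E,\Lambda)$, functorial in the pair $(E,\Lambda)$, with a natural isomorphism of $\pi_*E_0$-algebras*
$$\pi_*\Phi(E,\Lambda)\cong(\pi_*E\otimes_{\pi_0E}\Lambda)_0 .$$

*Proof.* Grade the group ring $\mathbb S[\mathbb Q]$ tautologically. Using the Amitsur complex of $\mathbb S\to\mathbb S[\mathbb Q]$, form the cosimplicial $E_0$-algebra
$$C^\bullet(E)=\big(E\otimes\mathbb S[\mathbb Q]^{\otimes(\bullet+1)}\big)_0 .$$
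Define $C^\bullet(M)$ for a graded abelian group $M$ in the same way, using $\mathbb Z[\mathbb Q]$. Then $\pi_*C^\bullet(E)=C^\bullet(\pi_*E)$. We need two observations.

- Setting the first group variable equal to $1$ identifies $C^n(M)$ with the ungraded group $M[\mathbb Q^n]$, naturally and multiplicatively.
- The cohomology of $C^\bullet(M)$ is $M_0$, concentrated in degree $0$. This holds because $\mathbb Z\to\mathbb Z[\mathbb Q]$ has a graded linear retraction.

By the first observation, $C^\bullet(\pi_0E)\to C^\bullet(\Lambda)$ is levelwise étale. By (B), it lifts functorially to a levelwise étale map $C^\bullet(E)\to\widetilde C^\bullet$ of cosimplicial $E_\infty$-rings, and
$$\pi_*\widetilde C^\bullet=C^\bullet(\pi_*E\otimes_{\pi_0E}\Lambda).$$
Put $\Phi(E,\Lambda)=\operatorname{Tot}\widetilde C^\bullet$. By the second observation, its Bousfield–Kan spectral sequence is concentrated on the zero line and gives the formula. $\square$

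**Proposition 7.** *There is a presheaf $\mathbf R$ of graded $E_\infty$ $\mathcal O^{top}$-algebras on $\mathcal E$ such that, naturally in $V=\operatorname{Spec}R$,*
$$\pi_*\mathbf R(V)=\pi_*\mathcal O^{top}(V)\otimes_R\operatorname{Rees}(V).$$
*There is also a natural map of graded $E_\infty$-rings*
$$\mathbf R(V)\longrightarrow\overline{\mathbf R}(V):=\mathcal O^{mult}(V^c)[u^{\pm1}],$$
*with $u$ of weight $1$. On $\pi_0$ it is the quotient by the ideal $J=(t^{-\varepsilon}:\varepsilon>0)$.*

*Proof.* Put $V'=V\times_XV_0$, and define
$$\widehat{\mathcal O}(V)=\big(\mathcal O^{top}(V')^\wedge_s\big)^{hC_2},\qquad T(V)=\mathcal O^{top}(V^\circ)\otimes_{\mathcal O^{top}(V)}\widehat{\mathcal O}(V).$$
Both are naturally $B$-algebras, and hence $\mathbb S[\mathbb N]$-algebras by Proposition 3.

Write $M=\pi_*\mathcal O^{top}(V)$ and $M^\circ=\pi_*\mathcal O^{top}(V^\circ)$, and let $\widehat M$ be the degreewise $I$-adic completion of $M$. The map $V'\to V$ is a $C_2$-torsor near $V^c$, so Galois descent gives $\pi_*\widehat{\mathcal O}(V)=\widehat M$. Since $q$ generates $I\widehat R$, we have $\pi_*T(V)=\widehat M[1/q]$.

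Consider the monoid
$$P=\{q^kt^a: k\in\mathbb Z,\ a\in\mathbb Q,\ k\ge a\}\ \subset\ \mathbb Z\times\mathbb Q,$$
graded by $a$. It contains $\mathbb N=\{q^k: k\geq0\}$, and it is the free $\mathbb N$-set on the elements $q^{\lceil a\rceil}t^a$. Define $\mathbf R(V)$ to be the pullback of graded $E_\infty$-rings
$$\begin{array}{ccc}
\mathbf R(V)&\longrightarrow&\widehat{\mathcal O}(V)\otimes_{\mathbb S[\mathbb N]}\mathbb S[P]\\
\downarrow&&\downarrow\\
\mathcal O^{top}(V^\circ)\otimes\mathbb S[\mathbb Q]&\longrightarrow&T(V)\otimes_{\mathbb S[\mathbb N]}\mathbb S[\mathbb Z\times\mathbb Q].
\end{array}\tag{2}$$

Fix a weight $a$, and put $n=\lceil a\rceil$. In this weight the three given corners have homotopy groups $M^\circ\to\widehat M[1/q]\leftarrow q^n\widehat M$. The map $M^\circ/I^nM\to\widehat M[1/q]/q^n\widehat M$ is bijective, so the sequence
$$0\to I^nM\to M^\circ\oplus q^n\widehat M\to\widehat M[1/q]\to0$$
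is exact. Hence $\pi_*\mathbf R(V)$ is the subring $\bigoplus_aI^{\lceil a\rceil}M\,t^a$ of $M^\circ[t^{\mathbb Q}]$, as required.

The units of $P$ are the powers of $u=qt$. Sending all nonunits, including $q$, to zero is a map of graded pointed monoids. Composing the induced map with the top row of (2) gives
$$\mathbf R(V)\longrightarrow\big(\widehat{\mathcal O}(V)\otimes_{\mathbb S[\mathbb N]}\mathbb S\big)[u^{\pm1}].$$
On $\pi_0$ this is $I^aR\to I^aR/I^{a+1}R$ in each integral weight $a$, and the target is zero in the other weights. So it is the quotient by $J$.

It remains to identify the target. By (1), the ring $\mathcal O^{top}(V')^\wedge_s\otimes_{\mathbb S[\mathbb N]}\mathbb S$ is an étale $KU$-algebra whose $\pi_0$ is the ring of functions on $(V')^c$. By (B) it is $KU_{(V')^c}$, naturally and equivariantly. The functor $-\otimes_{\mathbb S[\mathbb N]}\mathbb S$ takes the cofibre of $q$, so it commutes with homotopy fixed points. Therefore $\widehat{\mathcal O}(V)\otimes_{\mathbb S[\mathbb N]}\mathbb S\simeq\mathcal O^{mult}(V^c)$. $\square$

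In weight zero we obtain a map $\mathcal O^{top}(V)\to\mathcal O^{mult}(V^c)$. It respects the identifications of formal groups: this can be checked on the cover $V'$, where it follows from Lemma 2.

## 6. Proof of the theorem

For $U\in\mathcal K$ and $V\in\mathcal E$, put $U_V=U\times_XV$. By Propositions 5 and 7 and Lemma 6, we may define
$$\boxed{\ \mathcal O(U,V)=\Phi\big(\mathbf R(V),\operatorname{Rees}(U_V)\big),\qquad \mathcal O(U)=\lim_{V\in\mathcal E^{op}}\mathcal O(U,V).\ }\tag{3}$$
Each $\mathcal O(U,V)$ is an $\mathcal O^{top}(V)$-algebra, functorially in both variables. So $\mathcal O$ is a presheaf on $\mathcal K$ of algebras over $\lim_V\mathcal O^{top}(V)=\mathrm{Tmf}$.

We use the following observation three times.

> $(\ast)$ Let $f\colon Z\to X$ be a map from an affine scheme. Let $G$ be a presheaf of even spectra on $\mathcal E$ with $\pi_{2k}G(V)=\Gamma(Z\times_XV,\omega^k)$, naturally in $V$. Then $\lim G$ is even and $\pi_{2k}\lim G=\Gamma(Z,\omega^k)$.

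Indeed, $f$ is affine, and quasi-coherent sheaves are acyclic on objects of $\mathcal E$. So $\lim^i\pi_{2k}G=H^i(X,f_*\omega^k)=H^i(Z,\omega^k)$, which vanishes for $i>0$.

### Elliptic spectra

By Lemma 6, $\mathcal O(U,V)$ is even with $\pi_{2k}=\Gamma(U_V,\omega^k)$. By $(\ast)$, the ring $\mathcal O(U)$ is weakly even-periodic with $\pi_{2k}=\Gamma(U,\omega^k)$.

Consider the ring maps $\mathcal O(U)\to\mathcal O(U,V)\leftarrow\mathcal O^{top}(V)$. After pullback to $U_V$, they identify the formal group of $\mathcal O(U)$ with the formal group of the curve. These identifications are natural in $U$ and $V$. The $U_V$ form an étale cover of $U$, so the identifications descend to $U$. This proves part 1.

### Comparison with $\mathcal O^{top}$

Suppose $U\in\mathcal E$. Then $\mathcal O(U,V)$ and $\mathcal O^{top}(U_V)$ are étale $\mathcal O^{top}(V)$-algebras with the same $\pi_0$. By (B) they are equivalent, naturally in $U$ and $V$. By $(\ast)$,
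$$\mathcal O^{top}(U)\simeq\lim_V\mathcal O^{top}(U_V)\simeq\mathcal O(U).$$

### Evaluation at the cusps

The ring $\operatorname{Rees}(U_V)/J$ is étale over $\operatorname{Rees}(V)/J=\pi_0\overline{\mathbf R}(V)$, by base change. Its part of weight zero is $F^0/F^{>0}$, the ring of functions on $U_V^c$. Functoriality of $\Phi$ gives a map
$$\mathcal O(U,V)\longrightarrow\Phi\big(\overline{\mathbf R}(V),\operatorname{Rees}(U_V)/J\big).$$
On homotopy groups it is the restriction $\Gamma(U_V,\omega^k)\to\Gamma(U_V^c,\omega^k)$.

Since $U^c_V$ is étale over $V^c$, the target is an étale $\mathcal O^{mult}(V^c)$-algebra. By (B) it is naturally $\mathcal O^{mult}(U_V^c)$. Taking the limit over $V$ and applying $(\ast)$ to $Z=U^c$ gives a natural map of $\mathrm{Tmf}$-algebras
$$\mathcal O(U)\longrightarrow\mathcal O^{mult}(U^c).\tag{4}$$
It respects formal groups because the maps $\mathcal O^{top}(V)\to\mathcal O^{mult}(V^c)$ do.

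### Descent

Call a sheaf of abelian groups on $\mathcal K$ *acyclic* if it has no higher cohomology on any object of $\mathcal K$. By (F2) and Serre's vanishing theorem, $U\mapsto\Gamma(U,\omega^k)$ is an acyclic sheaf.

The sections vanishing on $U^c$ form a subsheaf, since vanishing at points can be tested on a cover. This subsheaf is quasi-coherent on the étale site of each $U$, so it is acyclic too. Hence the quotient $U\mapsto\Gamma(U^c,\omega^k)$ is an acyclic sheaf. Thus the homotopy presheaves of both sides of (4) are acyclic sheaves.

Any presheaf of spectra $G$ with this property is a hypercomplete sheaf. Indeed, the Eilenberg–Mac Lane presheaf on $\pi_nG$ agrees with $R\Gamma(-,\pi_nG)$, so it is a hypercomplete sheaf. By extensions and Postnikov limits, so is each $\tau_{\ge n}G$. Finally, $\Omega^\infty\Sigma^{-n}G=\Omega^\infty\Sigma^{-n}\tau_{\ge n}G$, and the functors $\Omega^\infty\Sigma^{-n}$ jointly detect limits.

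Every log scheme or Deligne–Mumford log stack $Y$ that is log-étale over $X$ is covered by objects of $\mathcal K$. Hypercomplete sheaves, and maps between them, extend uniquely from such a basis [Ao, Appendix A]. So (4) extends to all such $Y$.

Now compute with an ordinary étale hypercover of $Y$ by affines. This identifies the target of (4) with $\mathcal O^{mult}(Y^c)$, and it gives the spectral sequence $H^s(Y,\omega^k)\Rightarrow\pi_{2k-s}\mathcal O(Y)$. Parts 2 and 3 follow.

### Level structures

The stack $\overline{\mathcal M}(\Gamma)$ is the normalization of $X[1/N]$ in the finite étale cover $\mathcal M(\Gamma)\to X^\circ[1/N]$, and it is functorial in $(N,\Gamma)$ [DR, IV.3]. The cover is tame along $D$, because the generic point of $D$ has characteristic zero. By (F3), applied on étale charts, $\overline{\mathcal M}(\Gamma)$ is finite Kummer étale over $X[1/N]$. So $\mathrm{Tmf}(\Gamma)$ is defined and functorial, and $N$ is invertible in it. For $N=1$ it is $\mathcal O^{top}(X)=\mathrm{Tmf}$.

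Let $K\lhd\Gamma$. The map $\mathcal M(K)\to\mathcal M(\Gamma)$ is a $\Gamma/K$-torsor. By the equivalence (F3), $\overline{\mathcal M}(K)\to\overline{\mathcal M}(\Gamma)$ is a $\Gamma/K$-torsor in the log-étale topology. Descent along it gives $\mathrm{Tmf}(\Gamma)\simeq\mathrm{Tmf}(K)^{h\Gamma/K}$.

Finally, $\overline{\mathcal M}(\Gamma)\to X$ is affine. By part 1, the sheaf $V\mapsto\mathcal O(\overline{\mathcal M}(\Gamma)\times_XV)$ is a quasi-coherent $\mathcal O^{top}$-module, and its global sections are $\mathrm{Tmf}(\Gamma)$. Inverting $N'$ in this module gives the corresponding module for $\overline{\mathcal M}(\Gamma')=\overline{\mathcal M}(\Gamma)[1/N']$. By (G), $\mathrm{Tmf}(\Gamma')\simeq\mathrm{Tmf}(\Gamma)[1/N']$. This proves part 4, and the theorem. $\blacksquare$
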